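\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\oS}{\mathrm{S}}
\newcommand{\oT}{\mathrm{T}}
\newcommand{\oL}{\mathrm{L}}
\newcommand{\oR}{\mathrm{R}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf Conformal R-matrix: the star-triangle relation\\[1mm] as a change of variables}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chicherin, Derkachov and Isaev constructed an R-operator for infinite-dimensional
representations of the conformal algebra, scalar in any dimension and of arbitrary spin in
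four dimensions. Its Yang-Baxter equation rests on a star-triangle relation with three
independent spins. We give a short proof of their result. After a Fourier transform each side
of the star-triangle relation is a single integral, and one linear substitution, the
quaternionic product $r=kzw^{-1}$, turns one integrand into the other. No integral is
evaluated, and the argument is the same for all spins. A reflection does the same job for
scalars in any dimension. The RLL-relation follows from one differentiation formula.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Integrable chains with conformal symmetry are built from an R-operator acting on two
infinite-dimensional representations of $so(n+1,1)$. Chicherin, Derkachov and Isaev
\cite{CDI} found this operator for scalar representations in any dimension $n$ and for
arbitrary spins in $n=4$. Following the scheme of Derkachov and Manashov \cite{DM}, they wrote
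it as $\oR=\oS_2\oS_1\oS_3\oS_2$, where each factor transposes two parameters in a product of
L-operators. The Yang-Baxter equation then reduces to the braid relations for the $\oS_i$.
For scalars these amount to the classical star-triangle relation \cite{DPP} in the operator form
of Isaev \cite{Is}. The relation with spins is the hard part of the construction.

In Appendix A of \cite{CDI} it is proved by computing both sides. The three spins are encoded
in a generating identity with three constrained matrices. Fourier integrals and a linear change
of variables remove two of the matrices, and the remaining integral is evaluated by conformal
inversion and a differentiated chain rule. Derkachov and Olivucci \cite{DO1,DO2} later derived
spinning chain rules and star-triangle relations in terms of fused $su(2)$ R-matrices, and gave
a diagrammatic proof of the Yang-Baxter equation. Analytic questions for the scalar rank-one
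analogues are treated in \cite{Ner} over $\mathbb{R}$ and in \cite{GK} over $\mathbb{Q}_p$.

We show that neither side has to be computed. A spectral parameter together with a spin is a
representation of the multiplicative group of quaternions, and in a mixed
coordinate-momentum representation the two sides have the same integrand up to a linear
substitution. The substitution itself is known. It is Lusztig's transition map between the two
factorizations of a unipotent $3\times3$ matrix \cite{Lus}, whose noncommutative theory is due
to Berenstein and Retakh \cite{BR}. The idea of obtaining braid relations from coordinates on
a unipotent group belongs to the theory of intertwining integrals \cite{Sch,KS}. To our
knowledge it has not been used in this way for the conformal star-triangle relation. The
operators and the overall scheme are those of \cite{CDI}, but no result of that paper is assumed.

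Section 2 fixes the L-operators and the propagators. In Section 3 we state the theorem and
prove in turn the intertwining relations, the star-triangle relation and the Yang-Baxter
equation. The main step is Proposition 2. Appendix A deals with convergence and
analytic continuation, which are not examined in \cite{CDI}. A reader content with formal
manipulation of the integrals can omit it.

\section{L-operators}

We treat together the \emph{scalar case}, with any $n\ge2$, and the \emph{spin case}, with $n=4$.

Take matrices $\sigma_0=\bar\sigma_0=1$ and $\sigma_j=-\bar\sigma_j$, $1\le j<n$, with
$\sigma_j\sigma_l+\sigma_l\sigma_j=-2\delta_{jl}$. They act in the auxiliary space. For
$z,k\in\mathbb{R}^n$ put
$$
\bz=\bar\sigma_\mu z_\mu,\qquad \bar z=(z_0,-z_1,\dots,-z_{n-1}),\qquad
\langle k,z\rangle=\bar k\cdot z,\qquad \nabla=\tfrac12\sigma_\mu\partial_\mu,\qquad \bp=-\nabla .
$$
Thus $\bz\bar\bz=|z|^2$, the pairing is symmetric, and $\nabla_z\langle k,z\rangle=\frac12\mathbf{k}$.
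For $n=4$ the $\sigma_j$ are $i$ times the Pauli matrices. We then identify $z$ with the
quaternion $\bz$, so that $\langle k,z\rangle=\re(kz)$.

\subsection{Weights}

A \emph{weight} is a pair $(u,\ell)$, where $u\in\mathbb{C}$ and $\ell$ is a spin, equal to zero
in the scalar case. We identify it with the function
$$
\tau(z)=|z|^{2u}\,\pi_\ell(\bz/|z|),
$$
where $\pi_\ell$ is the spin $\ell$ representation of $SU(2)$ on a space $V$ (and $\pi_0=1$).
In the spin case $\tau(zy)=\tau(z)\tau(y)$. To a weight we attach a matrix $\bA$ in the
auxiliary space. In the scalar case $\bA=u$. In the spin case
$\bA=\sum_{i,j}e_{ij}\otimes \dd\tau(e_{ji})=u+\mathbf{S}^{(\ell)}$ is the $s\ell(2)$ L-operator,
with the differential $\dd\tau$ extended complex linearly. In both cases
\begin{equation}\label{dtau}
\nabla\tau(z)=\bz^{-1}\bA\,\tau(z)=\tau(z)\,\bA\,\bz^{-1}.
\end{equation}
For scalars this is immediate. In the spin case the derivative along a quaternion $\xi$ is
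$\tr(\xi\nabla)$, and $\dd\tau(X)=\tr(X\bA)$. So (\ref{dtau}) is the group property
$\partial_\xi\tau(z)=\dd\tau(\xi z^{-1})\,\tau(z)=\tau(z)\,\dd\tau(z^{-1}\xi)$.

The conformal L-operator with weights $\tau_1,\tau_2$ acts on functions of $x$ with values in
$V_1\otimes V_2$:
\begin{equation}\label{L}
\oL(\tau_1,\tau_2)=Z(\bx)\mat{\bA_1}{\bp}{0}{\bA_2}Z(-\bx),\qquad Z(\bx)=\mat10{\bx}1 .
\end{equation}
The representation $(\Delta,\ell,\dot\ell)$ with spectral parameter $u$ corresponds to the weights
$$
\bu_+=(u_+,\ell),\quad \bu_-=(u_-,\dot\ell),\qquad u_+=u+\tfrac{\Delta-n}2,\quad u_-=u-\tfrac\Delta2 .
$$
Conjugation by $\mathrm{diag}(1,-i)$ gives the L-operator in the notation of \cite{CDI}.

\subsection{Propagators}

For two weights $\tau_i,\tau_j$ define operators on $V_i\otimes V_j$ by
\begin{equation}\label{K}
K_{ij}(z)=|z|^{-n}\,\tau_i(z)\otimes\tau_j(z)^{-1},\qquad
\widehat K_{ij}(x)=\int\dd^nk\;K_{ij}(k)\,e^{i\langle k,x\rangle}.
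\end{equation}
The norm of $K_{ij}(z)$ is $|z|^{\alpha_{ij}-n}$, where $\alpha_{ij}=2\re(u_i-u_j)$. Hence
$K_{ij}\in L^1+L^2$ for $0<\alpha_{ij}<n/2$.

We recall a standard fact \cite{GS}, \cite[Ch.~IV, \S4]{SW}. If $H$ is a harmonic homogeneous
polynomial of degree $m$, then $H(z)|z|^{s-n-m}$ is a tempered distribution meromorphic in $s$.
Its Fourier transform is $c_m(s)H(x)|x|^{-s-m}$, with $c_m$ meromorphic and not identically zero.
Consequently $\widehat K_{ij}(x)$ is $|x|^{2(u_j-u_i)}$ times a polynomial in $x/|x|$ with
meromorphic coefficients. We never need their values.

\section{General R-operator}

Consider $\oL_1(\bu_+,\bu_-)\,\oL_2(\bv_+,\bv_-)$, where the subscripts refer to the points
$x_1,x_2$. Arrange its weights in the list
$(\tau_1,\tau_2,\tau_3,\tau_4)=(\bv_+,\bv_-,\bu_+,\bu_-)$ and put $x_{21}=x_2-x_1$. Define
\begin{equation}\label{S}
\begin{gathered}
[\oS_1\Phi](x_1,x_2)=\int\dd^nz\,K_{12}(z)\,\Phi(x_1,x_2-z),\qquad
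\oS_2=\widehat K_{23}(x_{21}),\\
[\oS_3\Phi](x_1,x_2)=\int\dd^nz\,K_{34}(z)\,\Phi(x_1-z,x_2).
\end{gathered}
\end{equation}
The operator $\oS_i$ transposes the entries $i$ and $i+1$ of the list. In a product, each factor
is formed from the list left by the factors on its right.

In the spin case these are the operators of \cite[\S5.2]{CDI}. To compare, realize $\pi_\ell(g)$
as $\Phi(\lambda)\mapsto\Phi(\lambda g)$ and replace $k$ by $\bar k$ in $\oS_2$. The interchange of
auxiliary spinors in \cite{CDI} is absent here because we label the spaces $V_i$ by their
weights rather than by their positions. In the scalar case (\ref{S}) gives constant multiples of
$\hat p_2^{\,2(v_--v_+)}$, $x_{21}^{2(u_+-v_-)}$ and $\hat p_1^{\,2(u_--u_+)}$, where $\hat p=-i\partial$,
as in \cite[\S5.1]{CDI}. Such constants cancel from all relations of the theorem.

\head{Theorem \cite{CDI}.} {\it In both the scalar and the spin case the following hold.
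\begin{itemize}
\item[(i)] The operators $\oS_i$ transpose the weights:
\begin{gather*}
\oS_1\,\oL_2(\bv_+,\bv_-)=\oL_2(\bv_-,\bv_+)\,\oS_1,\qquad
\oS_3\,\oL_1(\bu_+,\bu_-)=\oL_1(\bu_-,\bu_+)\,\oS_3,\\
\oS_2\,\oL_1(\bu_+,\bu_-)\,\oL_2(\bv_+,\bv_-)=\oL_1(\bv_-,\bu_-)\,\oL_2(\bv_+,\bu_+)\,\oS_2 .
\end{gather*}
\item[(ii)] They satisfy $\oS_1\oS_3=\oS_3\oS_1$ and the star-triangle relations
$$
\oS_1\oS_2\oS_1=\oS_2\oS_1\oS_2,\qquad \oS_3\oS_2\oS_3=\oS_2\oS_3\oS_2 .
$$
\item[(iii)] The operator $\oR_{12}(u-v)=\oS_2\oS_1\oS_3\oS_2$ satisfies
\begin{gather}
\oR_{12}(u-v)\,\oL_1(\bu_+,\bu_-)\,\oL_2(\bv_+,\bv_-)
=\oL_1(\bv_+,\bv_-)\,\oL_2(\bu_+,\bu_-)\,\oR_{12}(u-v),\label{RLL}\\
\oR_{12}(u-v)\,\oR_{23}(u)\,\oR_{12}(v)=\oR_{23}(v)\,\oR_{12}(u)\,\oR_{23}(u-v).\label{YB}
\end{gather}
\end{itemize}
In (\ref{YB}) the three representations are arbitrary, and each R-operator exchanges the
representations at its two sites.}

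\medskip
All identities are meant for matrix elements between Schwartz functions. For $N=2$ or $3$ sites
and a small fixed $\varepsilon>0$, let $\Omega$ be the open set of lists with
$$
\re u_1>\dots>\re u_{2N},\qquad \re(u_1-u_{2N})<\varepsilon .
$$
By Appendix A the matrix elements converge absolutely on $\Omega$ and continue meromorphically
to all complex $u_i$. It therefore suffices to work in $\Omega$.

\subsection{Intertwining relations}

Write $F\overleftarrow\nabla=\frac12(\partial_\mu F)\sigma_\mu$.

\head{Proposition 1.} {\it The propagator $K=K_{12}(z)$ satisfies
\begin{equation}\label{three}
\nabla(\bz K)=K\bA_1-\bA_2K,\qquad
(\bz K)\overleftarrow\nabla=\bA_1K-K\bA_2,\qquad
\bz K\,\bA_1=\bA_1\,\bz K .
\end{equation}}

\noindent{\bf Proof.} The last identity follows by equating the two expressions in (\ref{dtau}).
By (\ref{dtau}) and $\nabla\tau^{-1}=-\tau^{-1}(\nabla\tau)\tau^{-1}$,
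$$
\nabla K+\tfrac n2\,\bz^{-1}K=K\bA_1\bz^{-1}-\bA_2\bz^{-1}K=\bz^{-1}\bA_1K-K\bz^{-1}\bA_2 .
$$
Multiplication by $\bz$ on the right gives the first identity, and on the left the second.
For $\alpha_{12}>0$ the first derivatives of $\bz K$ are locally integrable, so the identities hold
for distributions, and they continue to all parameters. \hfill$\bullet$

\head{Proof of (i).} Let $\oS$ be convolution with $K$. Then $\oT=\bx\oS-\oS\bx$ is convolution
with $\bz K$, and (\ref{three}) reads
\begin{equation}\label{threeop}
\bp\oT=\bA_2\oS-\oS\bA_1,\qquad \oT\bp=\oS\bA_2-\bA_1\oS,\qquad \oT\bA_1=\bA_1\oT .
\end{equation}
Together with $\oS\bp=\bp\oS$, these are the four entries of
$$
\mat{\oS}0{-\oT}{\oS}\mat{\bA_1}{\bp}0{\bA_2}=\mat{\bA_2}{\bp}0{\bA_1}\mat{\oS}0{-\oT}{\oS}.
$$
The matrix formed from $\oS$ and $\oT$ is $Z(-\bx)\,\oS\,Z(\bx)$. Hence
$\oS\,\oL(\tau_1,\tau_2)=\oL(\tau_2,\tau_1)\,\oS$, which settles $\oS_1$ and $\oS_3$.

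For $\oS_2$ we use the duality between $x$ and $p$ noticed in \cite{CDI}. Rename
$\tau_1=\bv_-$, $\tau_2=\bu_+$ and $x=x_{21}$, and now put $\oS=\widehat K(x)$ and
$\oT=\nabla\widehat K(x)=\frac i2\,\widehat{\bz K}(x)$. The Fourier transform of (\ref{three})
is (\ref{threeop}) with $\bx$ in place of $\bp$, that is,
\begin{equation}\label{dual}
\mat{\oS}{-\oT}0{\oS}\mat{\bA_2}0{\bx}{\bA_1}=\mat{\bA_1}0{\bx}{\bA_2}\mat{\oS}{-\oT}0{\oS}.
\end{equation}
With $Y(\bp)=\left(\begin{smallmatrix}1&\bp\\0&1\end{smallmatrix}\right)$, formula (\ref{L}) gives
\begin{equation}\label{LL}
\oL_1\oL_2=Z(\bx_1)\mat100{\bA_{\bu_-}}\cdot
Y(\bp_1)\mat{\bA_2}0{\bx}{\bA_1}Y(\bp_2)\cdot
\mat{\bA_{\bv_+}}001Z(-\bx_2).
\end{equation}
The factors outside the dots commute with $\oS$. The matrix formed from $\oS$ and $\oT$ in
(\ref{dual}) equals both $Y(-\bp_1)\,\oS\,Y(\bp_1)$ and $Y(\bp_2)\,\oS\,Y(-\bp_2)$. So moving $\oS$
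through (\ref{LL}) exchanges $\bA_1$ and $\bA_2$, as required. \hfill$\bullet$

\subsection{Star-triangle relation}

\noindent{\bf Proposition 2.} {\it Let $\alpha_{12},\alpha_{23}>0$ and $\alpha_{13}<n/2$. For all
nonzero $k,w\in\mathbb{R}^n$,
\begin{equation}\label{main}
\int\dd^nz\;K_{23}(z)\,K_{13}(k)\,K_{12}(w-z)\,e^{-i\langle k,z\rangle}
=\int\dd^nr\;K_{12}(k-r)\,K_{13}(w)\,K_{23}(r)\,e^{-i\langle r,w\rangle}.
\end{equation}}

\noindent{\bf Proof.} Both integrals converge absolutely. Put $y=w-z$, $q=k-r$ and $t=|k|/|w|$.

\emph{Spin case.} By (\ref{K}) the two integrands, with their measures, are
\begin{gather*}
\tau_1(ky)\otimes\tau_2(zy^{-1})\otimes\tau_3(kz)^{-1}\;e^{-i\re(kz)}\,
\frac{\dd^4z}{(|z||k||y|)^4}\,,\\
\tau_1(qw)\otimes\tau_2(q^{-1}r)\otimes\tau_3(rw)^{-1}\;e^{-i\re(rw)}\,
\frac{\dd^4r}{(|q||w||r|)^4}\,.
\end{gather*}
Substitute
$$
r=k\,z\,w^{-1},\qquad\mbox{so that}\qquad q=k\,y\,w^{-1}.
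$$
Then $rw=kz$ and $qw=ky$. Since $wy^{-1}z=zy^{-1}z+z=zy^{-1}w$, we also have
$q^{-1}r=wy^{-1}zw^{-1}=zy^{-1}$. Thus the three tensor factors and the phases agree.
The measures agree because $\dd^4r=t^4\dd^4z$ and $|q||w||r|=t\,|z||k||y|$.

\emph{Scalar case.} Let $\rho$ be the reflection that exchanges the unit vectors along $w$ and
$\bar k$, with $\rho=1$ if they coincide. Substitute $\bar r=t\rho z$, so that $\bar q=t\rho y$.
Then $|r|=t|z|$ and $|q|=t|y|$. Hence the arguments of $\tau_1,\tau_2,\tau_3$ above have equal
absolute values on the two sides, which is all that matters now, and the measures agree as before.
The phases agree because
$\langle r,w\rangle=z\cdot t\rho w=\langle k,z\rangle$. \hfill$\bullet$

\head{Proof of (ii).} The operators $\oS_1$ and $\oS_3$ act on different variables and different
spin spaces, so they commute. Put $x=x_{21}$. The kernels of $\oS_1\oS_2\oS_1$ and
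$\oS_2\oS_1\oS_2$, as coefficients of $\Phi(x_1,x_2-w)$, are the star and the triangle
$$
\int\dd^nz\;K_{23}(z)\,\widehat K_{13}(x-z)\,K_{12}(w-z)
\qquad\mbox{and}\qquad
\widehat K_{12}(x)\,K_{13}(w)\,\widehat K_{23}(x-w).
$$
Fix $w\neq0$. By the convolution theorem, valid for functions in $L^1+L^2$, these are the Fourier
transforms in $k$ of the two sides of (\ref{main}). So they are equal.

For the second relation call the last three weights $\tau_1,\tau_2,\tau_3$. The coefficients of
$\Phi(x_1-w,x_2)$ in $\oS_3\oS_2\oS_3$ and $\oS_2\oS_3\oS_2$ are, in the same way, the Fourier
transforms of
$$
\int\dd^nz\;K_{12}(z)\,K_{13}(k)\,K_{23}(w-z)\,e^{i\langle k,z\rangle}
\quad\mbox{and}\quad
\int\dd^nr\;K_{23}(k-r)\,K_{13}(w)\,K_{12}(r)\,e^{i\langle r,w\rangle}.
$$
Replace $z$ by $w-r$ in the first integral and $r$ by $k-z$ in the second. Up to the common factor
$e^{i\langle k,w\rangle}$ we obtain the two sides of (\ref{main}) with $k$ and $w$ interchanged.
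\hfill$\bullet$

\subsection{Yang-Baxter equation}

\noindent{\bf Proof of (iii).} The word $s_2s_1s_3s_2$ exchanges the two pairs in the list, so four
applications of (i) give (\ref{RLL}). Appendix A justifies this composition at $x_1=x_2$.

For three sites the list has six weights. The operators $\oS_1,\oS_3,\oS_5$ are convolutions in
$x_3,x_2,x_1$, and $\oS_2,\oS_4$ are multiplications by functions of $x_{32},x_{21}$. Operators with
$|i-j|\ge2$ commute, and neighbours satisfy the braid relation by (ii). We have
$\oR_{23}=\oS_2\oS_1\oS_3\oS_2$ and $\oR_{12}=\oS_4\oS_3\oS_5\oS_4$. Each side of (\ref{YB}) is then
a word of length $12$ for the permutation that reverses the order of the three pairs. This
permutation has $12$ inversions, so both words are reduced. By the Matsumoto--Tits theorem
\cite[Theorem 3.3.1]{BB}, any two reduced words of a permutation are connected by commutations
and braid moves. This proves (\ref{YB}). \hfill$\bullet$

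\medskip
The theorem is proved. The following remarks are not needed for it.

\head{Remark 1.} Put $e_1(z)=1+ze_{21}$ and $e_2(k)=1+ke_{32}$ in $GL(3,\mathbb{H})$. The equations
$w=z+y$, $k=q+r$, $ky=qw$ say that $e_1(z)e_2(k)e_1(y)=e_2(q)e_1(w)e_2(r)$. This is the transition
map mentioned in the Introduction.

\head{Remark 2.} The quadratic Coxeter relations hold after a scalar normalization. For scalars this
is clear. In the spin case let $P=\widehat K_{21}\widehat K_{12}$ and apply (\ref{dual}) twice. The
upper right entry gives $(\nabla P)\bA_1=\bA_2\nabla P$. For generic $u_1-u_2$ the spectra of $\bA_1$
and $\bA_2$ are disjoint, so $\nabla P=0$. The diagonal entries then show that $P$ commutes with
$\bA_1$ and $\bA_2$, so $P$ is a scalar by Schur's lemma. It is not identically zero, since
$\widehat K_{21}=\pm\widehat K_{12}^{\,\dagger}$ for imaginary $u_1-u_2\ne0$. The operators
$\oS_1,\oS_3$ are Fourier multipliers with the same symbols. Thus $\oS_i\oS_i$ is a nonzero constant
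for generic parameters.

\head{Remark 3.} The tensor form of the relation in \cite{CDI} is the special case of spins
$0,\frac m2,0$. Take the matrix element $(\lambda g\eta)^m$ of $\pi_{m/2}(g)$ and put
$M_{\mu\nu}=\lambda\bar\sigma_\mu\sigma_\nu\eta$. The spin factors in Proposition 2 become
$(z\cdot My)^m$ and $(\bar q\cdot M\bar r)^m$, which are harmonic in each argument. The same three
Fourier constants $c_m,c_0,c_m$ occur on both sides, and (ii) becomes
$$
\frac{\hat p^{\mu_1}\!\cdots\hat p^{\mu_m}}{\hat p^{\,2(a+m)}}\,
\frac{M_{\mu_1\nu_1}\!\cdots M_{\mu_m\nu_m}}{x^{2(a+b+m)}}\,
\frac{\hat p^{\nu_1}\!\cdots\hat p^{\nu_m}}{\hat p^{\,2(b+m)}}
=\frac{x^{\mu_1}\!\cdots x^{\mu_m}}{x^{2(b+m)}}\,
\frac{M_{\mu_1\nu_1}\!\cdots M_{\mu_m\nu_m}}{\hat p^{\,2(a+b+m)}}\,
\frac{x^{\nu_1}\!\cdots x^{\nu_m}}{x^{2(a+m)}},
$$
with $a=u_2-u_3-\frac m2$ and $b=u_1-u_2-\frac m2$.

Up to the reflection $x\to\bar x$, this covers every $M$ allowed in Appendix A of \cite{CDI}, where
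$M+M^T$ is scalar and $M^TM=0$. Indeed, write $M=c+F_++F_-$ with $F_\pm$ self-dual and
anti-self-dual. The traceless part of $M^TM$ is $-2F_+F_-$, so $F_+$ or $F_-$ vanishes. Then $M$ is
multiplication by a complex quaternion of norm zero, that is, by a matrix $\eta\lambda$ of rank at
most one. The condition on $M+M^T$, which the main text of \cite{CDI} omits, is needed. For
$M=ee^T$ with $e^2=0$, $m=1$ and $a=b=-1$, the two sides have the different leading symbols
$x^2(e\cdot p)^2$ and $(e\cdot x)^2p^2$.

\appendix
\section{Appendix: Convergence and analytic continuation}

Put $x_0=0$. A \emph{monomial of degree $d$} is a function
$C\prod_{0\le i<j\le N}|x_i-x_j|^{-\beta_{ij}}$ with $\beta_{ij}\ge0$ and $\sum\beta_{ij}=d$. It is
at most $C\sum|x_i-x_j|^{-d}$. For $d<n$ it is therefore integrable against rapidly decreasing functions.

\head{Lemma.} {\it Let $\Phi$ be a Schwartz function. Apply to $|\Phi|$ a sequence of multiplications
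by $|x_i-x_j|^{-\alpha}$ and convolutions with $|z|^{\alpha-n}$ in single variables. If the indices
$\alpha$ are positive and their sum is less than $\beta=1/(2N)$, the result is bounded by a monomial
of degree less than $1$.}

\head{Proof.} Start from $|\Phi|\le C\prod_j|x_j|^{-\beta}$. A multiplication adds $\alpha$ to one
exponent. For a convolution in $x_j$ put $\gamma=\sum_{i\ne j}\beta_{ij}$, with $\beta_{ij}=\beta_{ji}$.
If $\alpha<\gamma<n$, H\"older's inequality and scaling give
$$
\int\frac{\dd^ny\;|x_j-y|^{\alpha-n}}{\prod_{i\ne j}|y-x_i|^{\beta_{ij}}}
\le\prod_{i\ne j}\Big(\int\frac{\dd^ny\;|x_j-y|^{\alpha-n}}{|y-x_i|^{\gamma}}\Big)^{\beta_{ij}/\gamma}
=C\prod_{i\ne j}|x_j-x_i|^{-\beta_{ij}(1-\alpha/\gamma)} .
$$
Each exponent drops by at most $\alpha$. Hence every $\beta_{0j}$ stays above the sum of the unused
indices, and the degree stays below $(N+1)\beta\le1$. In particular $\alpha<\gamma<n$ at every step.
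\hfill$\bullet$

\head{Convergence.} A reduced word involves only the $K_{ij}$ with $i<j$, and
$\|\widehat K_{ij}(x)\|\le C|x|^{-\alpha_{ij}}$. For small $\varepsilon$ the Lemma applies to every
reduced word and its transpose. So the matrix elements converge absolutely on $\Omega$, and by
Fubini's theorem the kernel identities in (ii) may be used inside longer words.

\head{The diagonal.} Suppose first that both test functions have compact support away from
$x_1=x_2$. Then $\oS_2$ and $\oS_1\oS_3$ produce smooth functions, and the four steps giving
(\ref{RLL}) hold pointwise off the diagonal. Compactness of the supports is removed by continuity.

Now multiply an arbitrary Schwartz function $\Phi$ by $\chi(x_{21}/\delta)$, where $\chi$ is smooth,
zero near $0$ and one near infinity. By (\ref{LL}) the second-order terms of $\oL_1\oL_2$ carry a
factor $\bx_{21}$. Thus $\oL_1\oL_2(\chi\Phi)$ is bounded, uniformly in $\delta\le1$, by $|x_{21}|^{-1}$
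times a rapidly decreasing function. By the Lemma it is paired with a monomial of degree less than
$1$. The total degree is less than $2\le n$, so dominated convergence allows $\delta\to0$. The same
argument for the transposed operators removes the restriction on the other test function.

\head{Continuation.} We use the following theorem \cite{BG,At}. Let $F_1,\dots,F_m\ge0$ be nonzero
real-analytic functions on a compact connected analytic manifold, and let $\psi$ be a smooth density.
Then $\int\psi\prod_jF_j^{\lambda_j}$ extends meromorphically from $\re\lambda_j>0$ to $\mathbb{C}^m$.

By Section 2.2, a matrix element is a finite sum, with meromorphic coefficients, of integrals over
points of $\mathbb{R}^n$. Each integrand consists of powers of distances, a polynomial and the test
functions. Stereographic projection puts it in the above form on a product of spheres. The $F_j$ are
squared chordal distances between two points or from a point to the pole, and the $\lambda_j$ are
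affine in the $u_i$.

It remains to see that these values of $\lambda$ do not all lie in the polar set. The bounds above
allow the indices to vary independently. They also allow extra factors
$(1+|x_j|)^\alpha\le1+|x_j|^\alpha$ with small $\alpha>0$, which at worst lower $\beta_{0j}$ by $\alpha$.
So each integral converges on a full neighbourhood in $\mathbb{C}^m$ of any point coming from $\Omega$,
and for all larger $\re\lambda_j$. Its continuation is therefore regular at such a point and restricts
to a meromorphic function of the $u_i$. The identities proved on $\Omega$ thus hold as meromorphic
identities for all complex spectral parameters and conformal dimensions.

\end{document}
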